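\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\bX}{{\bf X}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A short proof for $k$ dimensional spherical integrals]
{A short proof of the asymptotics of $k$ dimensional spherical integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

Guionnet and Husson showed that a spherical integral of fixed rank behaves, at the exponential scale, as a product of rank one integrals in which the $i$-th temperature is paired with the $i$-th extreme eigenvalue. We give a short, self-contained proof of their theorem, in the real and complex cases and for temperatures of both signs. The upper bound is a Gaussian integral, in which an eigenvalue inequality of Lidskii type produces the pairing. The lower bound is Jensen's inequality for an explicit Gaussian law.

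\section{Introduction}

The spherical integral is the Laplace transform of the uniform law on a conjugacy class of symmetric or Hermitian matrices. It appears in the joint density of the eigenvalues of deformed Gaussian ensembles, and it is a basic tool for the large deviations of extreme eigenvalues \cite{Ma07,GH20}. The determinantal formula of Harish-Chandra \cite{HC} and Itzykson and Zuber \cite{IZ} computes it in the unitary case, but cancellations make this formula hard to use in large dimension, and the asymptotics were obtained by other means. Guionnet and Zeitouni \cite{GZ} treated the full rank case. Guionnet and Ma\"{\i}da \cite{GM} found the limit in rank one for all values of the parameter $\theta$, which we call the temperature. They also showed that integrals of small rank factorize when the temperatures are small, see also \cite{CS}. For a fixed rank $k$ and arbitrary temperatures, the limit was determined by Guionnet and Husson \cite{GH}: it is a sum of rank one limits, the $i$-th of which involves the $i$-th largest temperature and the $i$-th largest eigenvalue. This theorem yields large deviations principles for several extreme eigenvalues \cite{GH}, and it has been applied to spherical spin glasses \cite{BFK} and to the complexity of random landscapes \cite{Pi}. Husson and Ko \cite{HK} extended it to ranks $o(N)$, using the case of fixed rank as an input.

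The proof in \cite{GH} is an induction on the rank for matrices with finitely many distinct eigenvalues. At each step one conditions on a vector and applies a large deviations principle for Dirichlet weights. This leads to a variational problem involving the roots of a secular equation, which is solved by a rational change of variables and a case analysis. General spectra are then reached by approximation. The proof given here has none of these steps, and it does not use the rank one case.

The idea is as follows. In rank one, the sharp upper bound comes from replacing the constraint $\|e\|=1$ by a Lagrange multiplier $v$ and computing a Gaussian integral, which converges when $v$ exceeds the largest eigenvalue. In rank $k$ one would like to use a multiplier $v_i$ that only exceeds the $i$-th largest eigenvalue, but then the Gaussian integral diverges. The divergence is due to the coordinates along the top $k$ eigenvectors. We freeze these coordinates, and we attach the multipliers to the columns in a basis and in an order that depend on them. A linear inequality between eigenvalues shows that this gives the desired bound, whatever the frozen coordinates are.

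Several ingredients are borrowed. The representation by Gaussian vectors and the use of a Gaussian change of measure go back to \cite{GM}. The splitting of the vectors into a $k\times k$ block and a remainder is that of Husson and Ko \cite{HK}, whose argument is the closest to ours. It leads them to a supremum over the spectra of two matrices with a prescribed sum, which they bound by invoking the theorem of \cite{GH}. Our contribution is the observation that a form of Lidskii's inequality \cite{Li} does this job directly. We prove the form we need in a few lines, see Lemma \ref{lidskii}. The results are stated in section \ref{statement}, and the Gaussian representation is recalled in section \ref{gauss}. The upper and lower bounds are proved in sections \ref{upper} and \ref{lower}.

\section{Statement of the results}\label{statement}

Let $\K=\R$ if $\beta=1$ and $\K=\C$ if $\beta=2$. Let $\bX_N$ be a self-adjoint $N\times N$ matrix with entries in $\K$ and eigenvalues $\lambda_1^N\ge\cdots\ge\lambda_N^N$, and write $\lambda^N_{-i}=\lambda^N_{N+1-i}$. Fix two integers $k,\ell\ge0$ and set $\cS=\{-\ell,\ldots,-1,1,\ldots,k\}$. We assume that the operator norms $\|\bX_N\|$ are bounded by a constant $R$, and that
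$$\frac1N\sum_{j=1}^N\delta_{\lambda_j^N}\to\mu\ \mbox{ weakly},\qquad \lambda_i^N\to\lambda_i\ \mbox{ for all } i\in\cS\,.$$
The bound on the norm is automatic if $k,\ell\ge1$, and is also required in \cite{GH} otherwise. Let $[l_\mu,r_\mu]$ be the convex hull of the support of $\mu$. Then $\lambda_i\ge r_\mu$ for $i>0$ and $\lambda_i\le l_\mu$ for $i<0$.

Let $G_\mu(v)=\int(v-x)^{-1}d\mu(x)$, defined at $r_\mu$ and $l_\mu$ as a limit from outside, possibly infinite. For $\theta>0$ and $\lambda\ge r_\mu$, or $\theta<0$ and $\lambda\le l_\mu$, we put $J(\mu,\theta,\lambda)=K(\mu,\theta,\lambda,v(\mu,\theta,\lambda))$, where
$$K(\mu,\theta,\lambda,v)=\theta\lambda+(v-\lambda)G_\mu(v)-\log|\theta|-\int\log|v-x|\,d\mu(x)-1$$
and
$$v(\mu,\theta,\lambda)=\begin{cases}\lambda&\mbox{if }|G_\mu(\lambda)|\le|\theta|,\\ G_\mu^{-1}(\theta)&\mbox{if }|G_\mu(\lambda)|>|\theta|.\end{cases}$$
Here $G_\mu^{-1}(\theta)$ is the unique solution of $G_\mu(v)=\theta$ with $\theta(v-\lambda)>0$. We also put $J(\mu,0,\lambda)=0$.

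Let $(e_i)_{i\in\cS}$ be uniformly distributed among the orthonormal families of $\K^N$. Throughout the paper we write
$$n=\frac{\beta N}{2},\qquad I_N=\E\Big[\exp\Big(n\sum_{i\in\cS}\theta_i\langle e_i,\bX_Ne_i\rangle\Big)\Big]\,.$$

\begin{prop}[Guionnet and Husson \cite{GH}]\label{main}
For all real numbers $\theta_1\ge\cdots\ge\theta_k\ge0\ge\theta_{-\ell}\ge\cdots\ge\theta_{-1}$,
$$\lim_{N\to\infty}\frac1N\log I_N=\frac\beta2\sum_{i\in\cS}J(\mu,\theta_i,\lambda_i)\,.$$
\end{prop}

In \cite{GH} this is stated for limits $\lambda_i$ outside $[l_\mu,r_\mu]$. As in \cite{HK}, we also allow them to lie at the edges. Vanishing temperatures contribute to neither side, and they can be removed by decreasing $k$ and $\ell$. We therefore assume from now on that no $\theta_i$ vanishes. We will prove the following two bounds, in which
$$F(\theta,v)=\theta v-\log|\theta|-\int\log|v-x|\,d\mu(x)-1\,.$$

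\begin{prop}\label{bounds}
Let $(v_i)_{i\in\cS}$ be real numbers such that $\theta_i(v_i-\lambda_i)>0$ for all $i$. Then
\begin{equation}\label{UB}
\limsup_{N\to\infty}\frac1n\log I_N\le\sum_{i\in\cS}F(\theta_i,v_i)\,.
\end{equation}
If moreover $|G_\mu(v_i)|\le|\theta_i|$ for all $i$, then
\begin{equation}\label{LB}
\liminf_{N\to\infty}\frac1n\log I_N\ge\sum_{i\in\cS}K(\mu,\theta_i,\lambda_i,v_i)\,.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{main}]
Let $v_i^*=v(\mu,\theta_i,\lambda_i)$. For $\varepsilon>0$, the numbers $v_i=v_i^*+\varepsilon\theta_i$ satisfy both hypotheses of Proposition \ref{bounds}. When $\varepsilon$ goes to zero, monotone convergence shows that \eqref{UB} and \eqref{LB} also hold at $v_i=v_i^*$. All terms are finite there, because $|G_\mu(v_i^*)|\le|\theta_i|$. The two bounds then coincide, since
$$F(\theta_i,v_i^*)-K(\mu,\theta_i,\lambda_i,v_i^*)=(v_i^*-\lambda_i)(\theta_i-G_\mu(v_i^*))=0\,.\qedhere$$
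\end{proof}

\section{Gaussian representation}\label{gauss}

We normalize the Lebesgue measure on $\K$ so that $\int_\K e^{-n|z|^2}dz=1$, and we use the product measure on vectors and matrices. Then, for every positive definite $d\times d$ matrix $A$,
\begin{equation}\label{gint}
\int_{\K^d}e^{-n\langle z,Az\rangle}dz=(\det A)^{-\beta/2}\,.
\end{equation}
Let $Y$ be a matrix with columns $(y_i)_{i\in\cS}$ in $\K^N$, and let $\Pp$ be the law with density $\exp(-n\sum_i\|y_i\|^2)$. Under $\Pp$ the entries of $Y$ are independent and centered with variance $1/N$, so $Y^*Y\to\Id$ in probability. We realize the $e_i$ as the columns of
$$E=Y(Y^*Y)^{-1/2}\,.$$
Indeed, for $U$ orthogonal or unitary, the map $Y\mapsto UY$ preserves $\Pp$ and $Y^*Y$, and sends $E$ to $UE$. Hence, under $\Pp$, the matrix $E$ is uniformly distributed and independent of $Y^*Y$.

For $\delta\in(0,1)$, let $\Omega_\delta=\{\|Y^*Y-\Id\|\le\delta\}$. On this set we have $\|Y-E\|=\|(Y^*Y)^{1/2}-\Id\|\le\delta$, and so, for all $i\in\cS$,
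\begin{equation}\label{close}
\big|\langle y_i,\bX_Ny_i\rangle-\langle e_i,\bX_Ne_i\rangle\big|\le3R\delta,\qquad\big|\,\|y_i\|^2-1\big|\le\delta\,.
\end{equation}
By invariance, we may and do assume that $\bX_N=\diag(\lambda_1^N,\ldots,\lambda_N^N)$.

\section{Limiting spherical integral: the upper bound}\label{upper}

\subsection{An eigenvalue inequality}
The pairing between temperatures and eigenvalues comes from the next lemma. Note that the $v_i$ are not assumed to be ordered.

\begin{lemma}\label{lidskii}
Let $b_1,\ldots,b_k\in\K^k$, and let $M$ and $\Theta=M+\sum_{p=1}^kb_pb_p^*$ be self-adjoint $k\times k$ matrices with eigenvalues $m_1\ge\cdots\ge m_k$ and $\theta_1\ge\cdots\ge\theta_k$. Let $x_1\ge\cdots\ge x_k$ and $v_i\ge x_i$ be real numbers, and let $\tilde v_1\le\cdots\le\tilde v_k$ be the increasing rearrangement of the $v_i$. Then
$$\sum_{p=1}^kx_p\|b_p\|^2+\sum_{i=1}^k\tilde v_im_i\le\sum_{i=1}^kv_i\theta_i\,.$$
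\end{lemma}

\begin{proof}
Adding the same multiple of $\Id$ to $M$ and $\Theta$ changes both sides by the same amount, so we may assume $M\ge0$. Let $\nu_p(t)$ be the number of eigenvalues of $M+\sum_{q\le p}b_qb_q^*$ that exceed $t$, and let $\xi_p=\nu_p-\nu_{p-1}$. Eigenvalues interlace under a non-negative perturbation of rank one \cite[Section III.2]{Bh}, so $\xi_p(t)\in\{0,1\}$. Since $\int_0^\infty\nu_p(t)dt$ is the trace of $M+\sum_{q\le p}b_qb_q^*$, we have $\int_0^\infty\xi_p(t)dt=\|b_p\|^2$.

Fix $t>0$, and let $r=\nu_k(t)$ and $s=\sum_p\xi_p(t)$. Exactly $r$ of the $\theta_i$ and $r-s$ of the $m_i$ exceed $t$. A sum of $s$ of the $x_p$ is at most $x_1+\cdots+x_s$, and $\tilde v_1+\cdots+\tilde v_{r-s}$ is the smallest sum of $r-s$ of the $v_i$. Therefore
$$\sum_{p}x_p\xi_p(t)+\sum_i\tilde v_i1_{m_i>t}\le(v_1+\cdots+v_s)+(v_{s+1}+\cdots+v_r)=\sum_iv_i1_{\theta_i>t}\,.$$
Integrating over $t>0$ gives the claim.
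\end{proof}

\begin{remark}
The lemma is also a corollary of classical results \cite[Chapter III]{Bh}. Let $\psi_1\ge\cdots\ge\psi_k\ge0$ be the eigenvalues of $\sum b_pb_p^*$. They majorize the $\|b_p\|^2$ by Schur's theorem, so $\sum x_p\|b_p\|^2\le\sum x_i\psi_i\le\sum v_i\psi_i$. Lidskii's theorem \cite{Li} states that $(\theta_i-\psi_i)_i$ is a convex combination of permutations of $(m_i)_i$, so $\sum\tilde v_im_i\le\sum v_i(\theta_i-\psi_i)$.
\end{remark}

\subsection{Positive temperatures}
For $\Theta=\diag(\theta_1,\ldots,\theta_k)$ with $\theta_1\ge\cdots\ge\theta_k>0$, and $\eta>0$, consider the integral over $N\times k$ matrices
$$Z_\eta(\Theta,\bX_N)=\int_{\|W^*W-\Theta\|\le\eta}e^{n\tr(W^*\bX_NW)}\,dW\,.$$

\begin{lemma}\label{key}
Let $N>k$, and let $v_i>\lambda_i^N$ for $1\le i\le k$. Then, with a constant $c$ depending only on $\beta$, $k$ and $\theta_1+\eta$,
$$Z_\eta(\Theta,\bX_N)\le c\,N^{\beta k^2/2}\prod_{i=1}^k\Big(e^{n(\theta_iv_i+\eta|v_i|)}\prod_{j=k+1}^N(v_i-\lambda_j^N)^{-\beta/2}\Big)\,.$$
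\end{lemma}

\begin{proof}
Let $B$ be the $k\times k$ matrix formed by the first $k$ rows $b_1^*,\ldots,b_k^*$ of $W$, and let $C$ be formed by the other rows. Then $W^*W=B^*B+C^*C$. On the domain of integration we have $\|B\|^2\le\theta_1+\eta$, which confines $B$ to a set of measure $cN^{\beta k^2/2}$. It remains to bound the integral over $C$ for a fixed $B$.

Let $M=\Theta-B^*B=\Theta-\sum_pb_pb_p^*$. Choose an orthogonal or unitary $U$ such that $U^*MU=\diag(m_1,\ldots,m_k)$ with $m_1\ge\cdots\ge m_k$, and let $c_1,\ldots,c_k$ be the columns of $CU$. The constraint reads $\|C^*C-M\|\le\eta$, and it implies $|\,\|c_i\|^2-m_i|\le\eta$. With $D=\diag(\lambda_{k+1}^N,\ldots,\lambda_N^N)$, Lemma \ref{lidskii} applied to $x_p=\lambda_p^N$ gives
\begin{align*}
\tr(W^*\bX_NW)&=\sum_{p=1}^k\lambda_p^N\|b_p\|^2+\sum_{i=1}^k\tilde v_i\|c_i\|^2-\sum_{i=1}^k\langle c_i,(\tilde v_i-D)c_i\rangle\\
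&\le\sum_{i=1}^k(\theta_iv_i+\eta|v_i|)-\sum_{i=1}^k\langle c_i,(\tilde v_i-D)c_i\rangle\,.
\end{align*}
The map $C\mapsto CU$ preserves the Lebesgue measure, and each $\tilde v_i-D$ is positive definite because $\tilde v_i>\lambda_k^N$. We drop the constraint and integrate over $c_1,\ldots,c_k$ by \eqref{gint}. This produces the factor $\prod_i\det(\tilde v_i-D)^{-\beta/2}=\prod_i\det(v_i-D)^{-\beta/2}$, as required.
\end{proof}

Now fix $v_i>\lambda_i$ for $1\le i\le k$. For large $N$, Lemma \ref{key} applies, and the $\lambda_j^N$ with $j>k$ lie in the interval $[-R,(\lambda_i+v_i)/2]$, on which $x\mapsto\log(v_i-x)$ is continuous. By weak convergence,
\begin{equation}\label{limZ}
\limsup_{N\to\infty}\frac1n\log Z_\eta(\Theta,\bX_N)\le\sum_{i=1}^k\Big(\theta_iv_i+\eta|v_i|-\int\log|v_i-x|\,d\mu(x)\Big)\,.
\end{equation}

\subsection{Temperatures of both signs}
We can now prove \eqref{UB}. Let $\delta\in(0,1)$ and $\kappa=\sum_{i\in\cS}(3R|\theta_i|+1)$. The independence of $E$ and $Y^*Y$, and then \eqref{close}, give
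\begin{align*}
\Pp(\Omega_\delta)\,I_N&=\int_{\Omega_\delta}\exp\Big(n\sum_{i\in\cS}\big(\theta_i\langle e_i,\bX_Ne_i\rangle-\|y_i\|^2\big)\Big)dY\\
&\le e^{n(\kappa\delta-k-\ell)}\int_{\Omega_\delta}\exp\Big(n\sum_{i\in\cS}\theta_i\langle y_i,\bX_Ny_i\rangle\Big)dY\,.
\end{align*}
Put $w_i=|\theta_i|^{1/2}y_i$, so that $dy_i=|\theta_i|^{-n}dw_i$, and let
\begin{align*}
W_+&=(w_1,\ldots,w_k),&\Theta_+&=\diag(\theta_1,\ldots,\theta_k),\\
W_-&=(w_{-1},\ldots,w_{-\ell}),&\Theta_-&=\diag(|\theta_{-1}|,\ldots,|\theta_{-\ell}|).
\end{align*}
On $\Omega_\delta$ we have $\|W_\pm^*W_\pm-\Theta_\pm\|\le\eta$, with $\eta=\delta\max_i|\theta_i|$. If we keep only these two constraints, the integral factorizes:
$$\Pp(\Omega_\delta)\,I_N\le e^{n\kappa\delta}\prod_{i\in\cS}e^{-n(1+\log|\theta_i|)}\;Z_\eta(\Theta_+,\bX_N)\,Z_\eta(\Theta_-,-\bX_N)\,,$$
where a factor $Z_\eta$ with no columns equals one. We apply \eqref{limZ} to $\bX_N$ with $v_1,\ldots,v_k$, and to $-\bX_N$ with $-v_{-1},\ldots,-v_{-\ell}$. Since $\Pp(\Omega_\delta)\to1$, we obtain
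$$\limsup_{N\to\infty}\frac1n\log I_N\le\sum_{i\in\cS}F(\theta_i,v_i)+\kappa\delta+\eta\sum_{i\in\cS}|v_i|\,.$$
Letting $\delta$ go to zero proves \eqref{UB}.\qed

\section{Limiting spherical integral: the lower bound}\label{lower}

To prove \eqref{LB}, we tilt $\Pp$ so that $y_i$ has a macroscopic component along the coordinate vector $u_i$ associated with the eigenvalue $\lambda_i^N$. Let $\tau(x)$ be the point of $[l_\mu,r_\mu]$ nearest to $x$, and set
$$A_i=\theta_i\big(v_i-\tau(\bX_N)\big),\qquad a_i=\Big(1-\frac{G_\mu(v_i)}{\theta_i}\Big)^{1/2}\,.$$
By the hypotheses on $v_i$, the number $a_i$ is real, and the diagonal entries of $A_i$ stay in a compact subset of $(0,\infty)$ independent of $N$. Let $\Q$ be the law of the matrix $Y$ with columns
$$y_i=a_iu_i+z_i\,,$$
where the $z_i$ are independent with densities $(\det A_i)^{\beta/2}e^{-n\langle z,A_iz\rangle}$. Thus $z_i$ is a centered Gaussian vector with independent coordinates and covariance $(NA_i)^{-1}$. Jensen's inequality gives
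\begin{equation}\label{jensen}
\frac1n\log I_N\ge\sum_{i\in\cS}\E_\Q\big[\theta_i\langle e_i,\bX_Ne_i\rangle\big]-\frac1n\E_\Q\Big[\log\frac{d\Q}{d\Pp}\Big]\,.
\end{equation}

We compute the limits of both terms. For a continuous function $f$, the variable $\langle y_i,f(\bX_N)y_j\rangle$ is a sum of $N$ independent terms under $\Q$, one for each coordinate. At most two of them involve the shifts, and these have variance $O(N^{-1})$. The others have variance $O(N^{-2})$. The sum therefore has variance $O(N^{-1})$. Its mean vanishes if $i\ne j$, and for $i=j$ it equals
$$a_i^2f(\lambda_i^N)+\frac1N\tr\big(f(\bX_N)A_i^{-1}\big)\;\longrightarrow\;a_i^2f(\lambda_i)+\frac1{\theta_i}\int\frac{f(x)}{v_i-x}\,d\mu(x)\,,$$
because $\tau(x)=x$ on the support of $\mu$. Taking $f=1$, we find that $\E_\Q\|y_i\|^2\to1$ and that $Y^*Y\to\Id$ in $\Q$-probability. Taking $f(x)=x$, we find that in $\Q$-probability
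\begin{equation}\label{energy}
\theta_i\langle y_i,\bX_Ny_i\rangle\;\longrightarrow\;\theta_i\lambda_i+(v_i-\lambda_i)G_\mu(v_i)-1\,.
\end{equation}
By \eqref{close}, $\theta_i\langle e_i,\bX_Ne_i\rangle$ has the same limit in $\Q$-probability. This variable is bounded by $R|\theta_i|$, so its expectation converges to that limit as well.

For the second term, we use $\E_\Q\langle z_i,A_iz_i\rangle=1$ to get
\begin{align*}
\frac1n\E_\Q\Big[\log\frac{d\Q}{d\Pp}\Big]&=\sum_{i\in\cS}\Big(\frac1N\log\det A_i-1+\E_\Q\|y_i\|^2\Big)\\
&\longrightarrow\;\sum_{i\in\cS}\Big(\log|\theta_i|+\int\log|v_i-x|\,d\mu(x)\Big)\,.
\end{align*}
Together with \eqref{energy}, this shows that the right hand side of \eqref{jensen} converges to $\sum_{i\in\cS}K(\mu,\theta_i,\lambda_i,v_i)$. This proves \eqref{LB} and completes the proof of Proposition \ref{bounds}.\qed

\end{document}
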